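\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fsp}{\mathfrak{sp}}
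\newcommand{\fso}{\mathfrak{so}}
\newcommand{\bC}{\overline{C}}
\newcommand{\bH}{\overline{H}}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\title{Homotopy abelian Chern-Simons theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all quasireductive Lie superalgebras, and all simple Lie superalgebras, whose Chern-Simons theory has a homotopy abelian Batalin-Vilkovisky complex. This extends Getzler's theorem for semisimple Lie algebras. We also decide the question for degenerations of semisimple Lie algebras in terms of their Betti numbers: the answer is positive for every truncated current algebra. For a non-abelian solvable Lie algebra, the complex is never formal.
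\end{abstract}

\section{Introduction}

The deformations of a classical field theory are governed by its Batalin-Vilkovisky complex $(\CF,\s)$. This is the sheaf of local functionals, which the antibracket makes into a (shifted) differential graded (dg) Lie superalgebra. A dg Lie superalgebra is \textbf{formal} if a chain of quasi-isomorphisms joins it to its cohomology, and \textbf{homotopy abelian} if in addition the bracket on the cohomology is zero. In the second case, no deformation is obstructed, whatever its ghost number.

Chern-Simons theory on $\R^3$ is associated to a \textbf{metric} Lie superalgebra $\g=\g_0\oplus\g_1$: a finite-dimensional Lie superalgebra with an even, invariant, non-degenerate supersymmetric form $\la-,-\ra$. The fields and antifields assemble into a superconnection $\A$, and the action is
\[
  \int \Bigl( \half\la\A,d\A\ra + \tfrac16\la\A,[\A,\A]\ra \Bigr) .
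\]
Barnich, Brandt and Henneaux \cite{BBH} describe the cohomology of $\CF$, and Barnich and Grigoriev \cite{BG} identify $\CF$, with its bracket, with the reduced Chevalley-Eilenberg complex of $\g$. Getzler \cite{Getzler} proves that $\CF$ is homotopy abelian when $\g$ is a semisimple Lie algebra, by showing that the invariant cochains Poisson commute. To our knowledge, his theorem has not been extended since. In this article, we ask for which $\g$ it holds. Invariant cochains need not represent all of the cohomology, and we use $L_\infty$-morphisms in their place.

A Lie superalgebra is \textbf{quasireductive} if $\g_0$ is reductive and acts semisimply on $\g_1$. Our main result, Theorem~\ref{main}, settles this case. If $\g$ is quasireductive and $\dim\g>1$, then $\CF$ is homotopy abelian if and only if the centre of $\g$ is isotropic and the algebra
\[
  R=\Sym(\g_1^*)^{\g_0}
\]
is Poisson commutative. (The second condition says that the symplectic representation $\g_1$ is multiplicity free, as in Knop \cite{Knop}.) If $\g$ comes from an algebraic supergroup with reductive even part, this happens exactly for direct sums of simple Lie algebras and copies of
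\begin{equation}\label{list}
  \fsl(m|n)\ (m\ne n), \quad \fgl(n|n), \quad \osp(m|2n), \quad
  D(2,1;\alpha), \quad G(3), \quad F(4) ,
\end{equation}
where $m,n\ge1$. Among all simple metric Lie superalgebras, the only ones for which $\CF$ is not homotopy abelian are $\psl(n|n)$ and the Hamiltonian superalgebras $H(2n)$.

The proof rests on an observation made in Section~3: the invariant part of the Weil algebra of a semisimple Lie algebra is homotopy abelian \emph{over the ring of invariant polynomials}. This statement survives change of base along the moment map of $\g_1$. The case $\g_1=0$ gives another proof of Getzler's theorem. The cohomology of the superalgebras that occur was calculated by Fuks and Leites \cite{FL}, Gruson \cite{Gruson} and, for $\psl(n|n)$, Ferreira \cite{Ferreira}. Our concern is with the bracket and the higher operations.

In Section~5, we leave the reductive setting. A degeneration $\g$ of a semisimple Lie algebra of rank $r$ has homotopy abelian $\CF$ if and only if $\dim H^*(\g)=2^r$. By the strong Macdonald theorem of Fishel, Grojnowski and Teleman \cite{FGT}, this holds for
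\[
  \g=\fs[z]/(z^N) ,
\]
for every semisimple $\fs$, every $N$, and every metric. The case $N=1$ is Getzler's. The case $N=2$ includes three-dimensional BF theory, and gravity with vanishing cosmological constant \cite{Witten}. In Section~6, we prove that a metric Lie algebra with formal $\CF$ is the sum of an abelian and a perfect ideal.

We do not obtain a classification of all metric Lie superalgebras with homotopy abelian $\CF$. Among Lie algebras, the remaining case is that of perfect Lie algebras that are not degenerations of semisimple ones. One might expect this case to contain no examples. In the appendix, we show that it contains one, of dimension $15$.

We work over $\C$. Since the property of being homotopy abelian is unaffected by extension of scalars, the results apply to a real $\g$ through its complexification.

\section{The Batalin-Vilkovisky and Chevalley-Eilenberg complexes}

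Our complexes carry a degree and a parity, and signs are determined by the parity. We use homotopy transfer and minimal models of $L_\infty$-algebras freely. The following criterion is standard; compare \cite[Proposition~4.11]{KKP}.

\begin{lemma}\label{abelian}
For a dg Lie superalgebra $L$, the following are equivalent:
\begin{enumerate}[1),nosep]
\item $L$ is homotopy abelian;
\item all operations of a minimal model of $L$ vanish;
\item there is an $L_\infty$-morphism to $L$, surjective on cohomology, from a complex with zero bracket.
\end{enumerate}
\end{lemma}
\begin{proof}
Minimal models are unique up to isomorphism, and determine $L$ up to quasi-isomorphism. Hence 1) and 2) are equivalent, and imply 3). Given 3), restrict the morphism to a space of cocycles that maps isomorphically onto $H^*(L)$.
\end{proof}

Thus, if $L$ is homotopy abelian, so is $B\otimes L$ for any graded commutative algebra $B$, and so is the target of any morphism from $L$ that is surjective on cohomology.

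Let $C(\g)=\Lambda\g_0^*\otimes\Sym\g_1^*$ be the algebra of polynomials in the ghost $c$, with differential $\delta c=-\half[c,c]$. For $a\in\g_0$, write $\theta_a=\la a,c\ra$. The metric induces an even Poisson bracket of degree $-2$ on $C(\g)$, normalized so that $\{\theta_a,-\}$ is the contraction $\iota_a$. We have $\delta=\{\rho,-\}$, where $\rho$ is a multiple of $\la c,[c,c]\ra$. Let $\bC(\g)=C(\g)/\C$, with cohomology $\bH(\g)$. We regard $C(\g)$ and $\bC(\g)$ as dg Lie superalgebras, suppressing the shift by $2$. If $C(\g)$ is homotopy abelian, then so is $\bC(\g)$.

As in \cite{Getzler}, the densities defining $\CF$ are polynomial in the fields and their derivatives, and may depend on the coordinates of $\R^3$. The next result is \cite[Proposition~4.1]{BG}. We recall the argument, since parity is there assumed to agree with ghost number.

\begin{proposition}\label{BG}
For convex open $U\subset\R^3$, the map $f\mapsto\int f(\A)$ is a quasi-isomorphism $\bC^{*+3}(\g)\to\CF^*(U)$ of shifted dg Lie superalgebras.
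\end{proposition}
\begin{proof}
The map preserves differentials and brackets for any AKSZ model \cite[Section~2.2]{BG}. Let $\CA$ be the algebra of polynomials in the jets of the components of $\A$, and let $\tilde\s$ be the evolutionary vector field inducing $\s$. Then $(\CA,\tilde\s)$ is the complex of continuous cochains of $\widehat\Omega\otimes\g$, where $\widehat\Omega$ is the de Rham algebra of the formal $3$-disk. Grade the jet coordinates by weight: the number of derivatives plus the form degree. Contraction with the Euler vector field is a derivation of $\widehat\Omega\otimes\g$, and induces a null-homotopy of the weight operator on $\CA$. Hence $H^*(\CA)=H^*(\g)$. The total derivatives raise the weight, so they act by zero on this cohomology.

By the algebraic Poincar\'e lemma \cite[Theorem~5.56]{Olver}, the complex $\CF(U)$ is resolved by $\Omega^*(U)\otimes(\CA/\C)$, with differential $d+\tilde\s$. Filtering by form degree, we obtain a spectral sequence with $E_1=\Omega^*(U)\otimes\bH(\g)$ and $E_2=\bH(\g)$. The chain map $f\mapsto f(\A)$ has $0$-form component $f(c)$, so it is a quasi-isomorphism.
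\end{proof}

Consequently the sheaf $\CF$ is formal, or homotopy abelian, if and only if $\bC(\g)$ is.

\section{The Poisson bracket on the Weil algebra}

Let $\fk$ be a semisimple metric Lie algebra. Its Weil algebra $W=\Lambda\fk^*\otimes\Sym\fk^*$ has generators $\theta_a$ and $u_a$, of degree $1$ and $2$, linear in $a\in\fk$. It carries a Poisson bracket of degree $-2$,
\begin{equation}\label{Weil}
  \{\theta_a,\theta_b\}=\la a,b\ra , \qquad \{\theta_a,u_b\}=0 , \qquad
  \{u_a,u_b\}=u_{[a,b]} ,
\end{equation}
which is the classical limit of the non-commutative Weil algebra of Alekseev and Meinrenken \cite{AM}. The Weil differential is the bracket with $\rho+\sum_i\theta_{e^i}u_{e_i}$, where $e_i$ and $e^i$ are dual bases of $\fk$. In particular, $\delta\theta_a=\delta_\fk\theta_a+u_a$, where $\delta_\fk$ is the differential of $C(\fk)$.

The invariant polynomials in the $u_a$ form an algebra $I=\C[p_1,\dots,p_r]$ of Poisson central cocycles. We need two classical facts \cite[Chapters 6 and 10]{Meinrenken}. First, the cohomology of $W^\fk$ is $\C$. Second, if $x_i\in W^\fk$ are homogeneous and satisfy $\delta x_i=p_i$, then their images in $C(\fk)$ under $u\mapsto0$ freely generate the exterior algebra $H^*(\fk)$. Let
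\[
  K=I\otimes\Lambda(x_1,\dots,x_r)
\]
be the Koszul complex, and let $F_1:K\to W^\fk$ be the evident morphism of dg algebras.

\begin{proposition}\label{key}
The map $F_1$ extends to an $I$-multilinear $L_\infty$-morphism from $K$, with zero bracket, to $W^\fk$.
\end{proposition}
\begin{proof}
We must find $I$-linear maps $F_k:\Sym^k_I(K[3])\to W^\fk[3]$ of degree $0$ such that
\begin{equation}\label{MC}
  [\delta,F_k]=-\half\sum_{i+j=k}[F_i,F_j] ,
\end{equation}
where the bracket on the right is the convolution bracket. Suppose that $F_1,\dots,F_{k-1}$ have been found. The right-hand side of \eqref{MC} is then a cocycle, by the Jacobi identity.

Let $W_+\subset W^\fk$ be the part of positive degree: it is an acyclic dg $I$-module. The constants are central, and $W^\fk$ vanishes in degree $1$ because $\fk$ is semisimple. Hence every bracket in $W^\fk$ lies in $W_+$, and the right-hand side of \eqref{MC} lies in
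\[
  \Hom_I\bigl(\Sym^k_I(K[3]),W_+\bigr) .
\]
The total word length in the $x_i$ gives a finite filtration of $\Sym^k_I(K[3])$, whose subquotients are free $I$-modules with zero differential. The displayed complex is therefore acyclic, and \eqref{MC} has a solution.
\end{proof}

\begin{corollary}\label{base}
Let $\phi:W^\fk\to P$ be a morphism of dg Poisson algebras. Let $E\subset P$ be a subalgebra of cocycles containing $\phi(I)$, such that $\{E,E\}=0$ and $\{E,\phi(W^\fk)\}=0$. If the map $E\otimes_IK\to P$ is surjective on cohomology, then $P$ is homotopy abelian.
\end{corollary}
\begin{proof}
Extend the maps $F_k$ multilinearly over $E$, compose with the morphism of dg Lie superalgebras $E\otimes_IW^\fk\to P$, and apply Lemma~\ref{abelian}.
\end{proof}

\section{The Chern-Simons theory of a quasireductive Lie superalgebra}

Let $\g$ be a quasireductive metric Lie superalgebra, and write $\g_0=\fz\oplus\fk$, with $\fz$ abelian and $\fk$ semisimple. For $a\in\g_0$, define the moment map $\mu_a\in\Sym^2\g_1^*$ by
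\[
  \delta\theta_a=\delta_{\g_0}\theta_a+\mu_a .
\]
Since $\{\delta\theta_a,-\}=[\delta,\iota_a]$ is the action of $a$ on $C(\g)$, the operator $\{\mu_a,-\}$ is the action of $a$ on $\Sym\g_1^*$. It follows from \eqref{Weil} that $\theta_a\mapsto\theta_a$ and $u_a\mapsto\mu_a$ define a morphism of dg Poisson algebras $\phi:W\to C(\g)$. The algebra $R=\Sym(\g_1^*)^{\g_0}$ consists of cocycles, contains $\phi(I)$, and Poisson commutes with all $\theta_a$ and $\mu_a$.

The following lemma is a case of Chevalley's model for the cohomology of a principal bundle.

\begin{lemma}\label{Koszul}
The map $(\Lambda\fz^*\otimes R)\otimes_IK\to C(\g)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Filter both sides by polynomial degree in $\g_1^*$, giving the generators $x_i$ degree $0$. The associated graded of the source is $\Lambda\fz^*\otimes R\otimes\Lambda(x_1,\dots,x_r)$, with zero differential. That of the target is $C(\g_0,\Sym\g_1^*)$, whose cohomology is $H^*(\g_0)\otimes R$ because the coefficients are semisimple. The induced map is an isomorphism, by the choice of the $x_i$.
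\end{proof}

Benayadi \cite{Benayadi} describes quasireductive metric Lie superalgebras by means of double extensions. We need the following explicit form.

\begin{lemma}\label{structure}
There is an orthogonal decomposition into ideals $\g=\fs\oplus\fd$, where $\fs$ is a sum of simple Lie algebras and of simple superalgebras from the list \eqref{list}, and
\[
  \fd_0=\fz_\fd\oplus\bigoplus_{i=1}^l(\fsl_{n_i}\oplus\fsl_{n_i}) , \qquad
  \fd_1=\bigoplus_{i=1}^l(U_i\oplus U_i^*) , \qquad n_i\ge1 .
\]
Here $U_i$ is the module of $n_i\times n_i$ matrices, and $U_i$ and $U_i^*$ are isotropic. An element $a$ of the centre $\fz_\fd$ of $\fd_0$ acts on $U_i$ by a scalar $\la z_i,a\ra$, where $z_i\in\fz_\fd$ and $\la z_i,z_j\ra=0$ for all $i$ and $j$.
\end{lemma}
\begin{proof}
The symplectic module $\g_1$ is an orthogonal sum of submodules $V_i$, each either irreducible, or a sum $U_i\oplus U_i^*$ of two isotropic irreducible submodules. In the first case, $\fz$ acts trivially on $V_i$, and we set $z_i=0$. In the second, let $z_i\in\fz$ be dual to the character of $\fz$ on $U_i$.

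By invariance of the metric, $[V_i,V_j]=0$ for $i\ne j$, and $\fm_i=[V_i,V_i]$ is the orthogonal complement of the kernel of the action of $\g_0$ on $V_i$. Thus $\fm_i=\fk_i\oplus\C z_i$, where $\fk_i$ is the sum of the simple ideals of $\fk$ that act non-trivially on $V_i$. The Jacobi identity gives $[\fm_i,V_j]=0$ for $i\ne j$, so the ideals $\g^i=\fm_i\oplus V_i$ are mutually orthogonal.

Let $\fq$ be the quotient of $\g^i$ by the radical of its form, which is $\C z_i$ if $z_i$ is isotropic, and zero otherwise. If $\fq_0=0$, then $V_i=U_i\oplus U_i^*$ with $\dim U_i=1$, and we set $n_i=1$. Otherwise, $\fq$ is simple. Indeed, $\fq_0$ acts faithfully on each irreducible submodule of $V_i$. A non-zero ideal therefore contains such a submodule $U$, hence $[U,V_i]=\fq_0$, and hence $V_i$.

By Kac's classification \cite{Kac}, $\fq$ is either $\psl(n|n)$ or a simple member of \eqref{list}. Of these, only $\psl(n|n)$ has both a semisimple even part and a reducible odd part. Thus $\fq\cong\psl(n_i|n_i)$ if $V_i$ is reducible and $z_i$ is isotropic, and in all other cases $\g^i$ is a non-degenerate ideal from the list \eqref{list}. Let $\fs$ be the sum of the latter ideals and of the simple ideals of $\fk$ acting trivially on $\g_1$, and let $\fd=\fs^\perp$.
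\end{proof}

Write $\gamma_i$ and $\gamma_i^*$ for the matrices formed by the components of the ghost in $U_i$ and $U_i^*$. The invariant $\omega_i=\tr(\gamma_i\gamma_i^*)$ is a Hamiltonian for the scaling of $\gamma_i$ and $\gamma_i^*$ by inverse factors.

\begin{lemma}\label{R}
\begin{enumerate}[1),nosep]
\item If $z_1,\dots,z_l$ are linearly dependent over $\Q$, there are two elements of $R$ whose bracket is non-zero in $\bH(\g)$.
\item Otherwise, $R$ is Poisson commutative, and $R=R'\otimes\C[\omega_1,\dots,\omega_l]$ for a subalgebra $R'$ containing $\phi(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Suppose that $\sum k_iz_i=0$, with integers $k_i$ not all zero. Exchanging $U_i$ with $U_i^*$ where necessary, and multiplying the relation by an integer, we may assume that $k_i$ is a non-negative multiple of $n_i$. Then $f=\prod\det(\gamma_i)^{k_i/n_i}$ lies in $R$, and $\{\omega_j,f\}=\pm k_jf$. The cocycle $f$ is not exact, since its restriction to the abelian subalgebra $\bigoplus U_i$ is non-zero.

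2) The algebra $R$ is the tensor product of the corresponding algebras for $\fd$ and for the simple ideals of $\fs$. An element of $R$ that is a polynomial in the $\mu_a$ is central in $R$. For $\fsl(m|n)$ and $\osp(m|2n)$, every invariant is such a polynomial, by the first fundamental theorem of invariant theory for $\mathrm{GL}_m$ and $\mathrm{Sp}_{2n}$ respectively. For $D(2,1;\alpha)$, $G(3)$ and $F(4)$, the invariants are polynomials in a single even generator \cite[Table~1]{BKN}, so they commute.

Since the $z_i$ are independent over $\Q$, each monomial in an invariant of $\fd_0$ has the same degree in $\gamma_i$ as in $\gamma_i^*$. The invariants of $\fd_0$ are thus those of $\prod(\mathrm{GL}_{n_i}\times\mathrm{GL}_{n_i})$. They are freely generated by the $\omega_i$ and by the traces $q_{ij}$ of the $j$th powers of the traceless part of $\gamma_i\gamma_i^*$, for $2\le j\le n_i$. The $q_{ij}$ are polynomials in the $\mu_a$, and the $\omega_i$ commute with each other, so $R$ is commutative.

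Let $R'$ be generated by the $q_{ij}$ and the invariants for $\fs$. The moment maps for the two copies of $\fsl_{n_i}$ are multiples of the traceless parts of $\gamma_i\gamma_i^*$ and $\gamma_i^*\gamma_i$. These have the same characteristic polynomial, so $\phi(I)\subset R'$.
\end{proof}

The simple ideals of $\fs$ whose even part has a centre are $\fsl(m|n)$ and $\osp(2|2n)$. For these, Getzler's calculation with traces \cite[Appendix~A]{Getzler} carries over.

\begin{lemma}\label{traces}
If $\g$ is $\fsl(m|n)$ with $m>n$, or $\osp(2|2n)$, then $C(\g)$ has a Poisson commutative subalgebra of cocycles that maps onto $H^*(\g)$.
\end{lemma}
\begin{proof}
In the defining representation, $c$ is an odd matrix, $\delta c=-c^2$, and $\str(c^{2k})=0$ for $k>0$. Consider the cocycles $t_j=\str(c^{2j-1})$, where $j=2,3,\dots,m$ in the first case and $j=2,4,\dots,2n$ in the second. The matrix $c^{2j-2}$ takes values in $\g$: in the first case its supertrace is zero, and in the second it is an odd power of $c^2=\half[c,c]$. The metric is a multiple of the supertrace form, so the gradient of $t_j$ is a multiple of $c^{2j-2}$. Hence $\{t_j,t_k\}$ is a multiple of $\str(c^{2j+2k-4})=0$.

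The $t_j$ restrict to generators of $H^*(\fsl_m)$, respectively $H^*(\fsp_{2n})$. Fuks and Leites \cite{FL} prove that $H^*(\fgl(m|n))\cong H^*(\fgl_m)$ and $H^*(\osp(2|2n))\cong H^*(\fsp_{2n})$. Since $\fgl(m|n)=\fsl(m|n)\oplus\C$, a count of dimensions shows that the $t_j$ generate $H^*(\g)$.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be a quasireductive metric Lie superalgebra with $\dim\g>1$. The following are equivalent:
\begin{enumerate}[1),nosep]
\item $(\CF,\s)$ is homotopy abelian;
\item the antibracket vanishes on $H^*(\CF,\s)$;
\item the centre of $\g$ is isotropic, and $z_1,\dots,z_l$ are linearly independent over $\Q$;
\item the centre of $\g$ is isotropic, and $\Sym(\g_1^*)^{\g_0}$ is Poisson commutative.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 1) implies 2), and Lemma~\ref{R} shows that 3) and 4) are equivalent.

Assume 2). By Lemma~\ref{R}, the $z_i$ are independent over $\Q$. In particular, they are non-zero, so the centre $Z$ of $\g$ is even. If $Z$ is not isotropic, there is an orthogonal decomposition $\g=\C a\oplus\fh$ into ideals, with $\la a,a\ra=1$ and $\fh\ne0$. Then $\{\theta_a,\theta_af\}=f$ for $f\in C(\fh)$, so 2) forces $\bH(\fh)=0$. This is impossible. If $\fh_0$ is not abelian, $\rho$ restricts to a non-zero class on $[\fh_0,\fh_0]$. If $\fh_0$ is abelian, then $\fh$ is solvable, and $H^1(\fh)\ne0$. Thus 2) implies 3).

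Assume 3), and suppose first that $\fs_0$ is semisimple, so that $\fz=\fz_\fd$. For $a\in\fz$, we have $\delta\theta_a=\pm\sum_i\la z_i,a\ra\omega_i$. By Lemma~\ref{R}, the complex in Lemma~\ref{Koszul} is a tensor product of complexes
\[
  \bigl(\Lambda\fz^*\otimes\C[\omega_1,\dots,\omega_l]\bigr)\otimes\bigl(R'\otimes_IK\bigr) .
\]
The first factor is the Koszul complex of a linear map, with kernel $N=\{\theta_a\mid a\in Z\}$. Its cohomology is therefore spanned by classes of elements of $\Lambda N\otimes\C[\omega_1,\dots,\omega_l]$. Let $E=\Lambda N\otimes R$. By the K\"unneth theorem, $E\otimes_IK\to C(\g)$ is surjective on cohomology. We have $\{E,E\}=0$, since $Z$ is isotropic and $R$ is commutative. We also have $\{E,\phi(W)\}=0$, since $Z$ is orthogonal to $\fk$ and $R$ consists of invariants. By Corollary~\ref{base}, $C(\g)$ is homotopy abelian.

In general, $\g=\fs'\oplus\g'$, where $\fs'$ is a sum of ideals $\fsl(m|n)$ and $\osp(2|2n)$, and $\g'$ is of the kind just treated. Let $B\subset C(\fs')$ be the tensor product of the subalgebras given by Lemma~\ref{traces}. Then $B\otimes C(\g')$ is homotopy abelian, and its inclusion in $C(\g)$ is surjective on cohomology. Thus 3) implies 1).
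\end{proof}

The appearance of $\Q$ is essential. Let $\g_0$ be abelian of dimension $2$, and take $l=2$, $n_1=n_2=1$, and $z_2=\alpha z_1$, where $z_1\ne0$ is isotropic. We obtain a family of metric Lie superalgebras of dimension $(2|4)$, for which $\CF$ is homotopy abelian exactly when $\alpha\notin\Q$. For algebraic supergroups, the answer is simpler.

\begin{corollary}
Let $\g$ be a metric Lie superalgebra with $\dim\g>1$ that comes from an algebraic supergroup with reductive even part. Then $\CF$ is homotopy abelian if and only if $\g$ is a direct sum of simple Lie algebras and members of the list \eqref{list}.
\end{corollary}
\begin{proof}
Assume condition 3) of the theorem. The $z_i$ are dual to characters of a torus, so they are independent over $\C$. Their orthogonal complement in $\fz_\fd$ is the centre of $\g$, which is isotropic, so they span a Lagrangian subspace. Choose a dual basis $h_i$ of a complementary Lagrangian subspace. Then $\fd$ is the orthogonal sum of the ideals $\C h_i\oplus\g^i$. Each has the even part, the odd module and, up to scale, the metric of $\fgl(n_i|n_i)$, and these data determine the bracket.

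Conversely, condition 3) holds for any metric on such a direct sum: the centre lies in $[\g,\g]$, hence is isotropic, and the characters of $\fz$ on the $U_i$ are independent.
\end{proof}

The simple metric Lie superalgebras that are not quasireductive are the Hamiltonian superalgebras $H(m)$, with $m\ge6$ even \cite{Kac,BKLS}. Here $H(m)=\Lambda^1\oplus\dots\oplus\Lambda^{m-1}$, where $\Lambda^j=\Lambda^j\C^m$. Its bracket is the Poisson bracket of the Grassmann algebra modulo constants, and its metric is the Berezin integral of the product.

\begin{theorem}
Let $\g$ be a simple metric Lie superalgebra. Then $\CF$ is homotopy abelian if and only if $\g$ is neither $\psl(n|n)$ nor $H(m)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, it remains to find a non-zero bracket in $\bH(\g)$ for $\g=H(m)$. Let $c_j$ be the component of the ghost in $\Lambda^j$. Its coordinates are even when $j$ is odd. The quadratic form $\omega=c_1\cdot c_1$ is a cocycle, and $\nu=\la c_1,c_{m-1}\ra$ satisfies $\{\omega,\nu\}=\pm2\omega$.

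Let $M\subset C(\g)$ be the complex of cochains relative to $\Lambda^2=\fso_m$, that is, the invariant polynomials in $c_1,c_3,\dots,c_{m-1}$. Call the degree in $c_3,\dots,c_{m-1}$ the order. On $M$, we have $\delta=\delta_0+\delta_1$, where $\delta_1$ raises the order by one, and
\[
  \delta_0c_1=\delta_0c_{m-1}=0 , \qquad
  \delta_0c_j=-[c_1,c_{j+1}] \quad (3\le j\le m-2) .
\]
Thus $(M,\delta_0)$ is the invariant part of the symmetric algebra, over $\C[c_1]$, of the dual of the truncated Koszul complex $\Lambda^{m-1}\to\dots\to\Lambda^3$ of contraction with $c_1$. Once $\omega$ is inverted, the full Koszul complex is contractible. The truncation is then homotopy equivalent to a sum of two projective modules, in positions $3$ and $m-1$. Both positions are odd, so the cohomology of $(M[\omega^{-1}],\delta_0)$ is purely even.

Starting from the even $\delta_0$-cocycle $\beta_1=\nu$, we may therefore solve $\delta_0\beta_{k+1}=-\delta_1\beta_k$ recursively, with $\beta_k$ even and of order $k$. If $c_j$ is given weight $j-1$, then $\delta_0$ and $\delta_1$ both have weight $1$, and we may take each $\beta_k$ of weight $m-2$. Then $\beta_k=0$ for $2k>m-2$. For large $N$, the sum $\beta=\omega^N\sum_k\beta_k$ is a cocycle in $M$.

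The operator $\{\omega,-\}$ lowers the order by one. Hence the restriction of $\{\omega,\beta\}$ to the abelian subalgebra $\Lambda^1$ is $\pm2\omega^{N+1}$, and $\{\omega,\beta\}$ is not exact.
\end{proof}

\section{The Chern-Simons theory of a truncated current algebra}

Let $\g_t$ be a deformation over $\C[[t]]$ of the bracket and metric of $\g$. Let $\fh$ be its fibre over the algebraic closure of $\C((t))$. This field is isomorphic to $\C$, so the preceding results apply to $\fh$. We call $\g$ a \textbf{degeneration} of $\fh$. The sufficiency in the next proposition is a specialization argument used by Katzarkov, Kontsevich and Pantev \cite{KKP}.

\begin{proposition}\label{flat}
The dg Lie superalgebra $\bC(\g)$ is homotopy abelian if and only if $\bC(\fh)$ is homotopy abelian and $\g$ and $\fh$ have the same Betti numbers.
\end{proposition}
\begin{proof}
The complex $\bC(\g_t)$ is free of finite rank in each degree. It is thus a direct sum of copies of $\C[[t]]$ and of two-term complexes $t^k:\C[[t]]\to\C[[t]]$. If the Betti numbers agree, only $k=0$ occurs, so $\bC(\g_t)$ retracts onto its cohomology, which is free. Homotopy transfer gives $L_\infty$-operations on this free module, which specialize to minimal models of $\bC(\fh)$ and $\bC(\g)$. If $\bC(\fh)$ is homotopy abelian, the operations vanish generically, hence identically, and hence at $t=0$.

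Conversely, let $G$ be an $L_\infty$-quasi-isomorphism from $\bC(\g)$ to $\bH(\g)$, with all operations on the target zero. After a change of basis, the metric of $\g_t$ is constant, and $\rho_t-\rho$ is a Maurer-Cartan element of $t\,\bC(\g)[[t]]$. Twisting $G$ by this element gives an $L_\infty$-morphism from $\bC(\g_t)$ to $\bH(\g)[[t]]$, whose operations are still zero. It is a quasi-isomorphism modulo $t$, hence a quasi-isomorphism by Nakayama's lemma. Both assertions about $\fh$ follow on extending scalars.
\end{proof}

\begin{corollary}\label{Betti}
If $\g$ is a degeneration of a semisimple Lie algebra of rank $r$, then $\CF$ is homotopy abelian if and only if $\dim H^*(\g)=2^r$.
\end{corollary}
\begin{proof}
Each Betti number of $\g$ is at least that of $\fh$, and $\dim H^*(\fh)=2^r$.
\end{proof}

The strong Macdonald theorem, conjectured by Hanlon \cite{Hanlon} and proved in \cite[Theorem~A]{FGT}, states in part that for $\fs$ semisimple of rank $r$, the algebra $H^*(\fs[z]/(z^N))$ is an exterior algebra on $Nr$ generators. A finite-dimensional commutative algebra is \textbf{smoothable} if it has a deformation over $\C[[t]]$ with reduced generic fibre. Every complete intersection is smoothable.

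\begin{theorem}
\begin{enumerate}[1),nosep]
\item If $\g=\bigoplus_i\fs_i[z]/(z^{N_i})$, where the $\fs_i$ are simple Lie algebras, then $\CF$ is homotopy abelian for every metric on $\g$.
\item Let $\g=\fs\otimes A$ be metric, where $\fs$ is a simple Lie algebra and $A$ is smoothable. Then $\CF$ is homotopy abelian if and only if $A$ is generated by one element.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa$ be the Killing form of $\fs$. An $\fs$-invariant form on $\fs\otimes A$ equals $\kappa\otimes b$ for a form $b$ on $A$. It is invariant exactly when $b(aa',a'')=b(a,a'a'')$, that is, when $b(a,a')=\lambda(aa')$ for some $\lambda\in A^*$. Extending $\lambda$ to a smoothing of $A$, we see that $\fs\otimes A$, with any metric, is a degeneration of $\fs^{\oplus\dim A}$.

In 1), the summands are perfect, hence mutually orthogonal. The result follows from Corollary~\ref{Betti}, the strong Macdonald theorem and the K\"unneth theorem.

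If $A$ is generated by one element, it is a product of algebras $\C[z]/(z^{N_i})$, and 1) applies. Otherwise, there are two independent derivations $\partial_1,\partial_2:A\to\C$ at some maximal ideal. Then
\[
  (x\otimes a,y\otimes a')\mapsto
  \kappa(x,y)\,(\partial_1a\,\partial_2a'-\partial_2a\,\partial_1a')
\]
is a non-zero $\fs$-invariant $2$-cocycle, one of the standard central extensions of a current algebra. It is not exact, because there are no non-zero $\fs$-invariant $1$-cochains. Thus $H^2(\g)\ne0$, while $H^2(\fs^{\oplus\dim A})=0$, and Proposition~\ref{flat} completes the proof.
\end{proof}

\section{The Chern-Simons theory of a Lie algebra with centre}

The superalgebra $\fgl(n|n)$ shows that $\CF$ may be homotopy abelian when the centre of $\g$ meets $[\g,\g]$. For Lie algebras, this rules out even formality.

\begin{theorem}
Let $\g$ be a metric Lie algebra with centre $Z$. If $\CF$ is formal, then $\g=Z\oplus[\g,\g]$. If $\CF$ is homotopy abelian and $\dim\g>1$, then $\g$ is perfect.
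\end{theorem}
\begin{proof}
Let $n=\dim\g>1$, and let $v\in C^n(\g)$ be non-zero. Since $\g$ is unimodular, $\delta C^{n-1}(\g)=0$ and $H^*(\g)$ satisfies Poincar\'e duality. For $z\in Z$ and a $1$-cocycle $\alpha$, we have $\alpha\cdot\iota_zv=\alpha(z)v$. Hence $\{\theta_z,v\}=\iota_zv$ is exact if and only if $z\in[\g,\g]$. As $Z=[\g,\g]^\perp$, both assertions follow once we show that formality implies $Z\cap[\g,\g]=0$.

Suppose that $z\ne0$ lies in this intersection, and that $F:\bH(\g)\to\bC(\g)$ is an $L_\infty$-morphism from the cohomology Lie algebra, inducing the identity on cohomology. Then $F_1(\theta_z)=\theta_z$ and $F_1(v)=v$. For $k>1$, the cochain $F_k(\theta_z,\dots,\theta_z)$ has degree $3-2k<0$, so it vanishes. Let
\[
  f_k=\frac1{k!}F_{k+1}(\theta_z,\dots,\theta_z,v)\in\bC^{n-2k}(\g) .
\]
The brackets $\{\theta_z,\theta_z\}$ and $\{\theta_z,v\}$ vanish in $\bH(\g)$, so the equations for $F$ give $\delta f_k=\pm\iota_zf_{k-1}$. Let $D=\delta+\iota_z$: this is a derivation of $C(\g)$, and $D^2=0$ because $z$ is central. With suitable signs, the sum $f=v\pm f_1\pm f_2\pm\cdots$, lifted to $C(\g)$, satisfies $Df=\lambda$ for a constant $\lambda$.

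Choose $y\in\g$ with $\la y,z\ra=1$. Since $\la z,z\ra=0$, the vectors $y$ and $z$ are independent. We have $D\theta_y=1+\delta\theta_y$, so $\xi=\theta_y(1+\delta\theta_y)^{-1}$ satisfies $D\xi=1$. Therefore
\[
  D(\xi f)=f-\lambda\xi .
\]
Both $y$ and $z$ lie in the kernel of the $2$-form $\delta\theta_y$, so $(\delta\theta_y)^k=0$ for $2k>n-2$, and $\xi$ has no component of degree $n$. Neither does any element of the image of $D$. But the component of $f$ of degree $n$ is $v$, a contradiction.
\end{proof}

\begin{corollary}
If $\g$ is a solvable metric Lie algebra, then $\CF$ is formal if and only if $\g$ is abelian.
\end{corollary}
\begin{proof}
If $\g=Z\oplus[\g,\g]$, then $[\g,\g]$ is perfect and solvable, hence zero. If $\g$ is abelian, then $\delta=0$.
\end{proof}

\appendix

\section{The Chevalley-Eilenberg complex of a $15$-dimensional Lie algebra}

Let $\fk=\fsl_2$, and let $V$ be its irreducible representation of dimension $9$, with its invariant inner product. The double extension \cite{MR}
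\[
  \g=\fk\oplus V\oplus\fk^*
\]
is a perfect metric Lie algebra. Its summands have weights $0$, $1$ and $2$, and the bracket $\Lambda^2V\to\fk^*$ is dual to the action of $\fk$.

\begin{proposition}
For this Lie algebra, $\CF$ is homotopy abelian, but $\g$ is not a degeneration of a semisimple Lie algebra.
\end{proposition}
\begin{proof}
By the Hochschild-Serre theorem, $H^*(\g)=H^*(\fk)\otimes H^*(M)$, where
\[
  M^{i,j}=(\Lambda^iV^*\otimes\Lambda^j\fk)^\fk .
\]
The differential $M^{i,j}\to M^{i+2,j-1}$ sends $a\in\fk$ to the moment map $\mu_a\in\Lambda^2V^*$. For $i=2,3,4$, the $\fk$-weights $0$, $2$ and $4$ occur in $\Lambda^iV$ with multiplicities $(4,4,3)$, $(8,8,7)$ and $(12,11,11)$ respectively. Hence $M^{i,j}$ is one-dimensional when
\[
  j\in\{0,3\},\ i\in\{0,4,5,9\} \qquad\text{or}\qquad
  j\in\{1,2\},\ i\in\{2,3,6,7\} ,
\]
and is zero otherwise. The only possible components of the differential are
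\[
  M^{0,3}\to M^{2,2} , \qquad M^{2,1}\to M^{4,0} , \qquad M^{4,3}\to M^{6,2}
\]
and their Poincar\'e duals. We show that all are non-zero. This is clear for the first.

Let $e,f,h$ be the standard basis of $\fk$, and let $\psi_i$, $-4\le i\le4$, be a basis of $V^*$ with $\psi_i$ of $\fk$-weight $2i$. The image of the second map is spanned by $\Omega=\mu_h^2+4\mu_e\mu_f$. The monomial $\psi_1\psi_{-1}\psi_4\psi_{-4}$ occurs in $\mu_h^2$ but not in $\mu_e\mu_f$, so $\Omega\ne0$.

The third map is non-zero if $\mu_h\Omega\ne0$. Write $\Omega=\Omega'+\psi_0\Omega''$, where $\Omega'$ and $\Omega''$ do not involve $\psi_0$. The kernel of $\Omega$ in $V$ is a proper submodule, hence zero, so $\Omega''\ne0$. Now $\mu_h$ is a symplectic form in the other eight variables, and multiplication by it is injective on $3$-forms. Thus $\mu_h\Omega\ne0$.

The cohomology of $M$ is therefore $M^{0,0}\oplus M^{3,2}\oplus M^{6,1}\oplus M^{9,3}$. It follows that $\bH(\g)$ has a basis with the following degrees $d$ and weights $w$:
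\[
\begin{array}{c|ccccccc}
  d & 3 & 5 & 7 & 8 & 10 & 12 & 15 \\ \hline
  w & 0 & 7 & 8 & 7 & 8 & 15 & 15
\end{array}
\]
The Poisson bracket has weight $-2$. In a minimal model compatible with weights, an operation with inputs $(d_i,w_i)$ and output $(d,w)$ vanishes unless
\[
  d-4=\sum_i(d_i-3) , \qquad w\equiv\sum_iw_i \pmod 2 .
\]
The numbers $d_i-3$ lie in $\{0,2,4,5,7,9,12\}$, and $w_i$ is odd for the values $2$, $5$, $9$ and $12$. The first equation has no solutions for $d=3,5,7$. Omitting zeros, its solutions in the remaining cases are
\begin{align*}
  d&=8: && 4,\ 2+2 ; \\
  d&=10: && 2+4,\ 2+2+2 ; \\
  d&=12: && 4+4,\ 2+2+4,\ 2+2+2+2 ; \\
  d&=15: && 2+9,\ 4+7,\ 2+2+7,\ 2+4+5,\ 2+2+2+5 .
\end{align*}
The sum of the weights is odd for $d=10$ and even in the other cases, so the congruence always fails. Hence $\bC(\g)$ is homotopy abelian.

Suppose that $\g$ were a degeneration of a semisimple Lie algebra $\fh$. By Proposition~\ref{flat}, $\dim H^3(\fh)=1$, so $\fh$ is simple of dimension $15$, and $\fh=\fsl_4$. By Whitehead's lemmas, the subalgebra $\fk$ persists in the deformation, with the same module structure. But under any subalgebra $\fsl_2$, the irreducible summands of $\fsl_4$ have dimension at most $7$, while $\dim V=9$.
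\end{proof}

\end{document}
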